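\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Laurent expansions for unpunctured surfaces]
{On quantum Laurent expansions for unpunctured surfaces:\\
a short proof of Huang's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Huang's perfect matching formula for quantum cluster variables of
unpunctured surfaces, for all coefficients and all quantizations. Each cluster variable is written
as a pairing of two isotropic vectors in a plane over the ambient skew field, and the formula
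follows by changing basis along the arc. We also obtain a closed expression for the powers of $q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster algebras are due to Fomin and Zelevinsky \cite{FZ1}, and their quantizations to Berenstein
and Zelevinsky \cite{BZ}. A quantum cluster variable is a Laurent polynomial in every cluster. In
the skew-symmetric case its coefficients are non-negative \cite{D}, and one would like to know what
they count.

For the algebra of an unpunctured surface \cite{FST}, cluster variables are indexed by arcs $\gamma$
and clusters by triangulations $T$. The commutative expansion is a sum over $T$-paths \cite{ST}, or
equivalently over the perfect matchings $P$ of a snake graph $G_{T,\gamma}$ \cite{MS,MSW}. Quantum
versions in type $A$ and in Kronecker type were given in \cite{CL}. Huang \cite{H} proved that for
every unpunctured surface, with any coefficients and any quantization,
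$$X_\gamma=\textstyle\sum_P q^{v(P)/2}X^T(P),$$
where the \emph{valuation} $v$ is specified by a recursion. His proof compares the snake graphs of
$\gamma$ before and after a flip, case by case, and shows separately that the recursion is
consistent.

The aim of this paper is to prove the same theorem without either step. We attach a vector in a
plane over the ambient skew field to each marked point of the universal cover. Up to a frozen
factor, $X_\gamma$ is the pairing of the vectors at the two ends of $\gamma$. Every edge crossed by
$\gamma$ provides a basis of the plane, and expanding in these bases one after another gives an
ordered product for each perfect matching. We define $v(P)$ by the power of $q$ in this product.
Huang's recursion then follows from the compatibility of $\widetilde B$ and $\Lambda$, and his
initial conditions follow from bar-invariance.

The ordered products are those of Berenstein and Retakh \cite{BR}. The closest earlier work is that
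of Berenstein, Huang and Retakh \cite{BHR}, who obtain quantum expansions by specializing
noncommutative surfaces. What we add is a direct construction of the vectors from an arbitrary
quantum seed, which takes care of the coefficients and of the quantization at once and needs no
theory of noncommutative surfaces.

Sections \ref{pre} and \ref{pre2} contain the background, and the results are stated in Section
\ref{results}. The vectors are constructed in Section \ref{deco}, and the main theorem, Theorem
\ref{main}, is proved in Section \ref{proof1}. The partition bijection across a flip, on which
\cite{H} is based, is deduced from the main theorem in Section \ref{proof2}. Section \ref{related}
records the origin of the ideas used.

\section{Preliminaries on surfaces and cluster algebras}\label{pre}

\subsection{Unpunctured surfaces and their universal covers}

Let $\mathcal O$ be a compact connected oriented surface with non-empty boundary, and let
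$M\subset\partial\mathcal O$ be a finite set meeting every boundary component. We use arcs,
triangulations and flips as in \cite{FST}; boundary segments are not counted as arcs. Every arc lies
in a triangulation, any two triangulations are connected by flips, and the three sides of a triangle
are distinct. Flipping $\tau\in T$ gives a triangulation $T'=\mu_\tau T$ with a new arc $\tau'$. For
$\sigma,\tau\in T$, let $b_{\sigma\tau}$ be the number of triangles in which $\tau$ follows $\sigma$
clockwise, minus the number in which $\sigma$ follows $\tau$. Put $B^T=(b_{\sigma\tau})$. For an
integer or an integer vector $b$ we write $b^\pm=\max(\pm b,0)$.

Let $\widetilde T$ and $\widetilde M$ be the lifts of $T$ and $M$ to the universal cover. All
vertices lie on the boundary, so the dual graph of $\widetilde T$ is a tree. Thus $\widetilde T$ is
built from one triangle by attaching triangles one at a time, each along one edge and each bringing
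one new vertex. We write $pr$ for the edge with ends $p,r\in\widetilde M$. Its \emph{label} is its
image in $\mathcal O$.

A \emph{quadrilateral} $(u,\ell,w,r)=(w,r,u,\ell)$ is the union of the two triangles of
$\widetilde T$ on an interior edge $\ell r$, its \emph{diagonal}, with the vertices listed
clockwise. We call the sides $u\ell,rw$ \emph{positive} and the sides $ur,\ell w$ \emph{negative}.
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (-1.6,0) node[left]{$u$} -- (0,1) node[above]{$\ell$} -- (1.6,0) node[right]{$w$}
 -- (0,-1) node[below]{$r$} -- cycle;
\draw (0,1) -- (0,-1);
\node at (0.25,0) {$\tau$};
\node at (-1,0.75) {$+$}; \node at (1,-0.75) {$+$};
\node at (1,0.75) {$-$}; \node at (-1,-0.75) {$-$};
\end{tikzpicture}
\end{center}
The flip of $\tau$ replaces $\ell r$ by $uw$ in every quadrilateral whose diagonal is labeled
$\tau$. No two of these quadrilaterals share a triangle. In such a quadrilateral, a positive and a
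negative side always lie in a common triangle of $\widetilde T$ or of $\widetilde{T'}$, so they have
different labels. Hence, for $\sigma\in T$,
\begin{equation}\label{sides}
\text{exactly $b_{\sigma\tau}^+$ positive sides and $b_{\sigma\tau}^-$ negative sides are labeled
$\sigma$.}
\end{equation}

\subsection{Commutative cluster algebras}

Consider a cluster algebra over a semifield $(\mathbb P,\oplus,\cdot)$ that has some $B^T$ as an
exchange matrix. Its seeds $(x^T,y^T,B^T)$ are indexed by triangulations, its cluster variables
$x_\gamma$ are indexed by arcs, and mutations correspond to flips \cite{FST,FT}. We set $x_\alpha=1$
for a boundary segment $\alpha$. The exchange relation is
$$(1\oplus y_\tau)\,x_\tau x_{\tau'}=y_\tau\textstyle\prod_\sigma x_\sigma^{b^+_{\sigma\tau}}
+\prod_\sigma x_\sigma^{b^-_{\sigma\tau}}.$$
So the positive sides, which are called $a_2,a_4$ in \cite{H}, carry the coefficient $y_\tau$. By
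\cite[Proposition 3.9]{FZ4}, the elements $\hat y_\tau=y_\tau\prod_\sigma
x_\sigma^{b_{\sigma\tau}}$ change under the flip of $\tau$ by the rule
\begin{equation}\label{yhat}
\hat y'_{\tau'}=\hat y_\tau^{-1},\qquad
\hat y'_\sigma=\hat y_\sigma\,(1+\hat y_\tau)^{b^+_{\sigma\tau}}
(1+\hat y_\tau^{-1})^{-b^-_{\sigma\tau}}\quad(\sigma\ne\tau).
\end{equation}

\subsection{Snake graphs and their matchings}

Let $\gamma\notin T$ be an oriented arc in minimal position with respect to $T$. Fix a lift of
$\gamma$, running from $s$ to $t$. It passes through triangles $\Delta_0,\dots,\Delta_d$ of
$\widetilde T$. Write
$$\Delta_{j-1}\cup\Delta_j=(u_j,\ell_j,w_j,r_j),\qquad u_j\in\Delta_{j-1},$$
so that $\ell_j$ lies to the left of the lift and $r_j$ to the right. Let $\tau_j\in T$ be the label
of $\ell_jr_j$. The arcs $\tau_1,\dots,\tau_d$ need not be distinct.

The \emph{tile} $G_j$ is a labeled copy of this quadrilateral. The \emph{snake graph}
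$G_{T,\gamma}$ is obtained by drawing the tiles in the plane with alternating orientations, gluing
$G_j$ to $G_{j+1}$ along the uncrossed side $u_{j+1}w_j$ of $\Delta_j$, and erasing the diagonals.
Let $\mathcal P(G_{T,\gamma})$ be its set of perfect matchings. Two of them use only boundary edges
of the graph: $P_-$, which contains the side $sr_1$ of $G_1$, and $P_+$, which contains the side
$s\ell_1$. Let $J(P)$ be the set of $j$ such that $G_j$ is enclosed by the symmetric difference
$P\ominus P_-$. If $P$ contains two sides of $G_j$, we say that $P$ \emph{can twist} on $G_j$, and
the \emph{twist} $\mu_jP$ contains the other two sides instead. For $\gamma\in T$ the graph is a
single edge labeled $\gamma$, and $d=0$.

Put $V_0=\{s\}$, $V_j=\{\ell_j,r_j\}$ and $V_{d+1}=\{t\}$. A \emph{state} is a choice of
$p_j\in V_j$ for $1\le j\le d$. We write $p_j^*$ for the other element of $V_j$, and put $p_0^*=s$,
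$p_{d+1}=t$. The state is \emph{admissible} if $p_j^*\neq p_{j+1}$ in $\widetilde M$ for all $j$. The
following description is known \cite{MS,MSW2}; we include its proof.

\begin{Lemma}\label{states}
\begin{enumerate}[$(1)$]
\item Perfect matchings correspond bijectively to admissible states. The edges of the matching are,
in order, copies of $p_j^*p_{j+1}$ for $0\le j\le d$.
\item $P$ can twist on $G_j$ if and only if $p_{j-1}^*=u_j$ and $p_{j+1}=w_j$, if and only if
exchanging $p_j$ and $p_j^*$ gives an admissible state. That state corresponds to $\mu_jP$.
\item $J(P)=\{j\mid p_j=\ell_j\}$, and $J(P_+)=\{1,\dots,d\}$. One reaches $P$ from $P_-$ by
twisting once on each $G_j$ with $j\in J(P)$, in a suitable order.
\end{enumerate}
\end{Lemma}

\begin{proof}
The gluing identifies the vertex $w_j$ of $G_j$ with an end of the diagonal of $G_{j+1}$, and the
vertex $u_{j+1}$ of $G_{j+1}$ with an end of the diagonal of $G_j$. So the vertex set of the graph
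is the disjoint union of the $V_j$. Its edges join $p\in V_j$ to $p'\in V_{j+1}$ whenever $p\ne p'$
in $\widetilde M$. By induction on $j$, a perfect matching joins one vertex $p_j$ of $V_j$ to
$V_{j-1}$ and the other to $V_{j+1}$. This proves (1). Part (2) follows because
$V_{j-1}\setminus V_j=\{u_j\}$ and $V_{j+1}\setminus V_j=\{w_j\}$ in $\widetilde M$.

Encode a state by $J=\{j\mid p_j=\ell_j\}$. For $1\le j<d$, either $\ell_j=\ell_{j+1}$ or
$r_j=r_{j+1}$. Admissibility says that $j+1\in J\Rightarrow j\in J$ in the first case, and that
$j\in J\Rightarrow j+1\in J$ in the second. Thus the admissible $J$ are the order ideals of a
partial order on $\{1,\dots,d\}$. A glued side has both ends on the left or both on the right, so
the empty and the full ideal give $P_-$ and $P_+$. Every ideal is reached from the empty one by
adding one element at a time. Adding $j$ is a twist on $G_j$, and it changes $P\ominus P_-$ by the
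boundary of $G_j$. This proves (3).
\end{proof}

\begin{Definition}\label{terms}
Let $\alpha_0,\dots,\alpha_d$ be the labels of the edges of $P$, in order. Put
$$y(P)=\prod_{j\in J(P)}y_{\tau_j},\qquad
x^T(P)=\frac{x_{\alpha_0}\cdots x_{\alpha_d}}{x_{\tau_1}\cdots x_{\tau_d}}\cdot
\frac{y(P)}{\bigoplus_{Q\in\mathcal P(G_{T,\gamma})}y(Q)}.$$
Let $n_j^+$ and $n_j^-$ count the indices $k\ge j$ and $k<j$, respectively, with $\alpha_k=\tau_j$.
Let $m_j^+$ and $m_j^-$ count the indices $k>j$ and $k<j$, respectively, with $\tau_k=\tau_j$. Put
$$\omega_j(P)=(n_j^+-m_j^+)-(n_j^--m_j^-).$$
\end{Definition}

No side of $G_j$ is labeled $\tau_j$. So if $P$ can twist on $G_j$, its two edges in $G_j$ do not
contribute to $n_j^\pm$, and $\omega_j(\mu_jP)=\omega_j(P)$.

\section{Preliminaries on quantum seeds}\label{pre2}

A quantum seed \cite{BZ} over $T$ involves an $m\times n$ integer matrix $\widetilde B$ with top
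block $B^T$, and a skew-symmetric integer form $\Lambda$ on $\mathbb Z^m$. The first $n$ coordinates
are indexed by $T$ and the others are called \emph{frozen}. We write $b_\tau$ for the columns of
$\widetilde B$ and $e_\tau$ for the standard basis vectors. One requires
$\widetilde B^t\Lambda=(D\;\,0)$ with $D$ diagonal and positive. Then
$DB^T=\widetilde B^t\Lambda\widetilde B$ is skew-symmetric. Since $\mathcal O$ is connected, it
follows from \eqref{sides} that $D$ is a scalar $\delta$, denoted $d^T$ in \cite{H}. Thus
\begin{equation}\label{compat}
\Lambda(b_\tau,a)=\delta a_\tau\qquad(\tau\in T,\ a\in\mathbb Z^m).
\end{equation}
In particular the $b_\tau$ are linearly independent.

The quantum torus $\mathcal T^T$ has a $\mathbb Z[q^{\pm1/2}]$-basis $X^a=(X^T)^a$,
$a\in\mathbb Z^m$, with $X^aX^b=q^{\Lambda(a,b)/2}X^{a+b}$. Let $\mathcal F$ be its skew field of
fractions. Mutation at $\tau$ replaces $X_\tau=X^{e_\tau}$ by
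\begin{equation}\label{exchange}
X_{\tau'}=X^{-e_\tau+b_\tau^+}+X^{-e_\tau+b_\tau^-}.
\end{equation}
Let $\mathcal A_q\subset\mathcal F$ be the resulting quantum cluster algebra. We use the following
standard facts from \cite[Sections 3--6]{BZ}.
\begin{itemize}
\item The seeds and the variables $X_\gamma$ are again indexed by triangulations and arcs, and
$\delta$ is the same in all seeds.
\item Each $X_\gamma$ lies in each $\mathcal T^T$. At $q^{1/2}=1$ it becomes the variable $x_\gamma$
of the cluster algebra of geometric type defined by $\widetilde B$. For that algebra, $\mathbb P$ is
the tropical semifield on the frozen variables and $\hat y_\tau=x^{b_\tau}$.
\item There is an involutive anti-automorphism $Z\mapsto\overline Z$ of $\mathcal F$, the
\emph{bar-involution}, which inverts $q^{1/2}$ and fixes $(X^T)^a$ for all $T$ and $a$.
\end{itemize}

A \emph{monomial} of $\mathcal T^T$ is an element $N=\pm q^{k/2}X^a$ with $k\in\mathbb Z$. Monomials
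form a group, and $N$ is bar-invariant exactly when $k=0$. For $\tau\in T$ put
$$\deg_\tau N=a_\tau,\qquad \theta_\tau(N)=\pm q^{k/2}X^{a+b_\tau},$$
with the same sign and the same $k$. Let $\mathcal C$ be the group of monomials with
$\deg_\tau N=0$ for all $\tau\in T$. It does not depend on $T$.

\begin{Lemma}\label{shift}
For monomials $L,N,R$ we have
$L\,\theta_\tau(N)\,R=q^{\delta(\deg_\tau R-\deg_\tau L)/2}\,\theta_\tau(LNR)$.
\end{Lemma}

\begin{proof}
We have $X^cX^aX^{c'}=q^{(\Lambda(c,c')+\Lambda(a,c'-c))/2}X^{c+a+c'}$. Replace $a$ by $a+b_\tau$
and use \eqref{compat}.
\end{proof}

\begin{Definition}[{\cite[Definition 3.4 and Section 5]{H}}]
Let $X^T(P)$ be the basis element $X^a$ that specializes to $x^T(P)$. If $P$ can twist on $G_j$, put
$\Omega(j,P)=\delta\,\omega_j(P)$ when $P$ contains the positive sides of $G_j$, and
$\Omega(j,P)=-\delta\,\omega_j(P)$ when it contains the negative sides.
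\end{Definition}

\section{Quantum and commutative Laurent expansions}\label{results}

The main theorem is the following. No restriction is placed on the frozen rows of $\widetilde B$ or
on the compatible form $\Lambda$.

\begin{Theorem}[{\cite[Theorems 5.1(1) and 5.2]{H}}]\label{main}
Let $T$ be a triangulation and $\gamma$ an oriented arc of $(\mathcal O,M)$. There is a unique map
$v:\mathcal P(G_{T,\gamma})\to\mathbb Z$ such that
\begin{enumerate}[$(a)$]
\item $v(P_+)=v(P_-)=0$;
\item $v(P)-v(\mu_jP)=\Omega(j,P)$ whenever $P$ can twist on $G_j$.
\end{enumerate}
With this map,
$$X_\gamma=\sum_{P\in\mathcal P(G_{T,\gamma})}q^{v(P)/2}X^T(P).$$
In particular, the Laurent coefficients of $X_\gamma$ lie in $\mathbb N[q^{\pm1/2}]$.
\end{Theorem}

An explicit expression for $v$ is asked for in \cite[Section 5]{H}. Here is one.

\begin{Corollary}\label{closed}
For every perfect matching $P$,
$$v(P)=\delta\Big(\sum_{j\in J(P)}\omega_j(P_-)+\sum_{j,k\in J(P),\ j<k}b_{\tau_j\tau_k}\Big).$$
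\end{Corollary}

\begin{proof}
Build up $J(P)$ as in Lemma \ref{states}(3). Adding $k$ replaces the negative sides of $G_k$ by the
positive ones, and so increases $v$ by $\delta\omega_k$. Only $\alpha_{k-1}$ and $\alpha_k$ change.
By \eqref{sides}, $\omega_j$ therefore increases by $b_{\tau_j\tau_k}$ if $j<k$, and by
$-b_{\tau_j\tau_k}=b_{\tau_k\tau_j}$ if $j>k$. Summing over the steps gives the formula.
\end{proof}

\begin{Corollary}[{\cite{MS,MSW}, \cite[Theorem 4.8]{H}}]\label{comm}
Over any semifield $\mathbb P$ we have $x_\gamma=\sum_Px^T(P)$.
\end{Corollary}

\begin{proof}
Principal coefficients at $T$ are compatible with
$\Lambda=\left(\begin{smallmatrix}0&-I\\ I&-B^T\end{smallmatrix}\right)$, and for them
$\bigoplus_Qy(Q)=1$. So Theorem \ref{main} at $q^{1/2}=1$ gives the expansion $f(x;y)$ of $x_\gamma$
with principal coefficients. By \cite[Theorem 3.7]{FZ4}, the expansion over $\mathbb P$ is $f(x;y)$
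divided by the value of $f(1;y)$ in $\mathbb P$.
\end{proof}

The remaining main results of \cite{H} compare the expansions in two adjacent clusters. They too
follow from Theorem \ref{main}.

\begin{Theorem}[{\cite[Theorems 4.6 and 5.1(2)]{H}}]\label{partition}
Let $T'=\mu_\tau T$. There are partitions $\mathfrak P$ of $\mathcal P(G_{T,\gamma})$ and
$\mathfrak P'$ of $\mathcal P(G_{T',\gamma})$, and a bijection $\pi:\mathfrak P\to\mathfrak P'$,
such that for every $S\in\mathfrak P$:
\begin{enumerate}[$(1)$]
\item $|S|=1$ or $|\pi(S)|=1$;
\item $\sum_{P\in S}q^{v(P)/2}X^T(P)=\sum_{P'\in\pi(S)}q^{v(P')/2}X^{T'}(P')$ for all coefficients
and quantizations;
\item $\sum_{P\in S}x^T(P)=\sum_{P'\in\pi(S)}x^{T'}(P')$ over every semifield.
\end{enumerate}
\end{Theorem}

\begin{Example}
Take the annulus with one marked point on each boundary component, $T=\{1,2\}$, $b_{21}=2$ and
$\delta=1$. Let $\gamma$ cross $1,2,1,2,1$. In $P_-$ the labels $\alpha_0,\alpha_5$ are boundary
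segments and $\alpha_1=\dots=\alpha_4=1$. Hence $(\omega_j(P_-))_j=(2,-1,0,1,-2)$. The matchings
with $J(P)=\{1,2,4\}$, $\{2,3,4\}$, $\{2,4,5\}$ have the same $X^T(P)$, and Corollary \ref{closed}
gives them the valuations $-2,0,2$. The resulting coefficient $q^{-1}+1+q$ agrees with
\cite[Example 5.4]{H}.
\end{Example}

\section{Decorations adapted to $T$ and $T'$}\label{deco}

\subsection{Isotropic vectors}

On the right $\mathcal F$-vector space $\mathcal F^2$ consider the form
$\langle\xi,\eta\rangle=\overline{\xi_1}\eta_2-\overline{\xi_2}\eta_1$. It is right linear in
$\eta$, and $\overline{\langle\xi,\eta\rangle}=-\langle\eta,\xi\rangle$. For vectors $\xi_p,\xi_r$ we
abbreviate $[pr]=\langle\xi_p,\xi_r\rangle$. The vector $\xi_p$ is \emph{isotropic} if $[pp]=0$.

\begin{Lemma}\label{linear}
Let $\xi_\ell,\xi_r$ be isotropic with $[\ell r]\ne0$.
\begin{enumerate}[$(1)$]
\item There is a vector $\xi_w$ with any prescribed values of $[\ell w]$ and $[rw]$.
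\item For all vectors $\xi_u,\xi_w$ we have $[uw]=A_++A_-$, where
$$A_+=[u\ell][r\ell]^{-1}[rw],\qquad A_-=[ur][\ell r]^{-1}[\ell w].$$
\item A vector $\xi_w$ is isotropic if and only if $[w\ell][r\ell]^{-1}[rw]$ is bar-invariant.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\xi_w=\xi_\ell\alpha+\xi_r\beta$, then $[rw]=[r\ell]\alpha$ and $[\ell w]=[\ell r]\beta$. This
gives (1). It also shows that $\xi_\ell,\xi_r$ are independent, hence a basis, and that every vector
satisfies
$$\xi_w=\xi_\ell[r\ell]^{-1}[rw]+\xi_r[\ell r]^{-1}[\ell w].$$
Pairing with $\xi_u$ gives (2). For $u=w$ we have $A_-=-\overline{A_+}$, which gives (3).
\end{proof}

\subsection{Adapted decorations}

For an edge $pr$ of $\widetilde T$, let $X_{pr}$ be the quantum cluster variable of its label, or
$1$ if the label is a boundary segment.

\begin{Definition}
A \emph{decoration} is a family $(\xi_p)_{p\in\widetilde M}$ of isotropic vectors. It is
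\emph{adapted} to $T$ if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $[pr]\in\mathcal C\,X_{pr}$ for every edge $pr$ of $\widetilde T$.
\item[(A2)] For every quadrilateral $(u,\ell,w,r)$ of $\widetilde T$, the \emph{cross-ratio}
$$\chi_{\ell r}=-\frac{(u\ell)}{(ur)}\cdot\frac{(wr)}{(w\ell)}$$
equals $\hat y_\tau$, where $\tau$ is the label of $\ell r$. Here $(pr)=-(rp)$ denotes the value of
$[pr]$ at $q^{1/2}=1$.
\end{enumerate}
\end{Definition}

Neither condition prescribes a power of $q$. We also ask for no equivariance under deck
transformations. This freedom lets us accommodate every $\widetilde B$ and $\Lambda$.

\begin{Lemma}\label{exists}
Every triangulation $T$ has an adapted decoration.
\end{Lemma}

\begin{proof}
Build $\widetilde T$ one triangle at a time. On an edge $\ell r$ of the first triangle put
$\xi_\ell=(1,0)$ and $\xi_r=(0,X_{\ell r})$. Each further vertex $w$ arrives with a triangle on an
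edge $\ell r$ that is already decorated. Using Lemma \ref{linear}(1), define $\xi_w$ by
$$[\ell w]=X_{\ell w},\qquad [rw]=\varepsilon q^{k/2}X^fX_{rw},$$
where $\varepsilon q^{k/2}X^f\in\mathcal C$ is chosen as follows. For the first triangle take
$\varepsilon=1$ and $f=0$. Every later triangle completes exactly one quadrilateral $(u,\ell,w,r)$.
By \eqref{sides}, its cross-ratio agrees with $\hat y_\tau$ up to a sign and a frozen monomial, so we
can choose $\varepsilon$ and $f$ to satisfy (A2). Finally choose $k$ so that the monomial
$[w\ell][r\ell]^{-1}[rw]$ is bar-invariant. Then $\xi_w$ is isotropic by Lemma \ref{linear}(3).
\end{proof}

Isotropy turns the commutative condition (A2) into an exact quantum identity.

\begin{Lemma}\label{key}
Suppose a decoration is adapted to $T$. In a quadrilateral $(u,\ell,w,r)$ of $\widetilde T$ with
diagonal labeled $\tau$, we have $A_+=\theta_\tau(A_-)$.
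\end{Lemma}

\begin{proof}
Write $A_\pm=[u\ell]\,H_\pm\,[\ell w]$. By (A1) the $H_\pm$ are monomials. Their inverses
$$H_+^{-1}=[\ell w][rw]^{-1}[r\ell],\qquad H_-^{-1}=[\ell r][ur]^{-1}[u\ell]$$
are bar-invariant, by Lemma \ref{linear}(3) applied to the isotropic vector $\xi_\ell$ and the edges
$wr$ and $ru$. So each $H_\pm$ is a basis element $X^a$ up to sign. At $q^{1/2}=1$ we have
$H_+/H_-=A_+/A_-=\chi_{\ell r}=x^{b_\tau}$. Hence $H_+=\theta_\tau(H_-)$. Since
$\deg_\tau[u\ell]=\deg_\tau[\ell w]=0$, Lemma \ref{shift} finishes the proof.
\end{proof}

\begin{Proposition}\label{flip}
A decoration adapted to $T$ is adapted to $T'=\mu_\tau T$, and hence to every triangulation.
\end{Proposition}

\begin{proof}
Let $(u,\ell,w,r)$ be a quadrilateral with diagonal labeled $\tau$, and put
$N=X^{-e_\tau+b_\tau^-}$. By (A1) and \eqref{sides}, $A_-=CN$ with $C\in\mathcal C$. Lemmas
\ref{key} and \ref{shift} and the exchange relation \eqref{exchange} give
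$$[uw]=A_-+\theta_\tau(A_-)=C\big(N+\theta_\tau(N)\big)=CX_{\tau'}.$$
This is (A1) for $T'$.

Condition (A2) for $T'$ is the classical fact that cross-ratios obey \eqref{yhat}. We recall the
computation. The new quadrilateral is $(\ell,w,r,u)$, so $\chi_{uw}=\chi_{\ell r}^{-1}$. The
cross-ratio of any other interior edge is, up to the sign in (A2), a product of one factor from each
adjacent triangle. The flip inside $(u,\ell,w,r)$ multiplies the factors of the sides $u\ell$ and
$\ell w$, respectively, by
$$\frac{(wu)/(w\ell)}{(ru)/(r\ell)}=\frac{[uw]}{A_-}\bigg|_{q^{1/2}=1}=1+\hat y_\tau,\qquad
\frac{(u\ell)/(uw)}{(r\ell)/(rw)}=\frac{A_+}{[uw]}\bigg|_{q^{1/2}=1}
=\frac1{1+\hat y_\tau^{-1}}.$$
The same holds for the opposite sides, by symmetry. By \eqref{sides}, an edge labeled $\sigma$ is a
positive side of $b^+_{\sigma\tau}$ flipped quadrilaterals and a negative side of
$b^-_{\sigma\tau}$ of them. Its new cross-ratio is therefore $\hat y'_\sigma$.
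\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

The case $\gamma\in T$ is trivial, so let $\gamma\notin T$. Uniqueness of $v$ follows from Lemma
\ref{states}(3).

\subsection{The sum over matchings}

Take a decoration adapted to $T$. Since $\gamma$ belongs to some triangulation, Proposition
\ref{flip} gives $X_\gamma=C[st]$ with $C\in\mathcal C$. For any $p\in\widetilde M$, Lemma
\ref{linear}(2) reads
$$[pt]=\sum_{p_j\in V_j}[pp_j][p_j^*p_j]^{-1}[p_j^*t].$$
Applying this for $j=1,\dots,d$ in turn, we write $X_\gamma$ as the sum over all states of
$$C\,[sp_1]\,[p_1^*p_1]^{-1}\,[p_1^*p_2]\,[p_2^*p_2]^{-1}\cdots[p_d^*p_d]^{-1}\,[p_d^*t].$$
If the state is not admissible, this product vanishes by isotropy. Otherwise the state is a perfect
matching $P$, all brackets belong to edges of $\widetilde T$, and the product is a monomial $W(P)$.
Thus
$$X_\gamma=\sum_PW(P),\qquad W(P)=\varepsilon(P)\,q^{v(P)/2}X^{a(P)},$$
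where the second equation \emph{defines} $\varepsilon(P)=\pm1$, $v(P)\in\mathbb Z$ and
$a(P)\in\mathbb Z^m$.

\subsection{The valuation}

Suppose that $P$ contains the positive sides of $G_j$. By Lemma \ref{states}(2),
$$W(P)=LA_+R,\qquad W(\mu_jP)=LA_-R,$$
where $A_\pm$ belong to $(u_j,\ell_j,w_j,r_j)$, and $L$ and $R$ are the products of the earlier and
of the later factors. By (A1), $\deg_{\tau_j}L=n_j^--m_j^-$ and $\deg_{\tau_j}R=n_j^+-m_j^+$. Lemmas
\ref{key} and \ref{shift} now give
\begin{equation}\label{twist}
W(P)=q^{\Omega(j,P)/2}\,\theta_{\tau_j}\big(W(\mu_jP)\big).
\end{equation}
This proves (b), as $\Omega(j,\mu_jP)=-\Omega(j,P)$. Together with Lemma \ref{states}(3), it also
shows that $\varepsilon(P)=\varepsilon$ is independent of $P$, and that
\begin{equation}\label{exponent}
a(P)=a(P_-)+\sum_{j\in J(P)}b_{\tau_j}.
\end{equation}
The columns of $\widetilde B$ are linearly independent, so no other matching has the same exponent
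as $P_-$, and likewise for $P_+$. The coefficient of $X^{a(P_\pm)}$ in $X_\gamma$ is therefore
$\varepsilon q^{v(P_\pm)/2}$. Since $X_\gamma$ is bar-invariant, $v(P_\pm)=0$. This proves (a).

\subsection{The coefficients}

It remains to show that $\varepsilon=1$ and $x^{a(P)}=x^T(P)$. Condition (A1) determines the
non-frozen coordinates of $a(P)$, and \eqref{exponent} determines the frozen ones up to a common
shift. So
$$x_\gamma=\varepsilon\sum_Px^{a(P)},\qquad
x^{a(P)}=c\,y(P)\,\frac{x_{\alpha_0}\cdots x_{\alpha_d}}{x_{\tau_1}\cdots x_{\tau_d}},$$
with $c\in\mathbb P$ independent of $P$. Cluster variables are subtraction-free rational functions
of the variables of the seed $T$. Hence $\varepsilon=1$. For subtraction-free functions, the order
of a sum in a frozen variable $x_i$ is the minimum of the orders of the summands. As $x_i$ occurs in
at most one of the two monomials of any exchange relation, induction on mutations shows that
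$x_\gamma$ has order $0$ in every frozen $x_i$. This says that $c\bigoplus_Py(P)=1$, and so
$x^{a(P)}=x^T(P)$. \qed

\section{Proof of Theorem \ref{partition}}\label{proof2}

By Section \ref{proof1}, $W(P)=q^{v(P)/2}X^T(P)$. Let $W(P')$ be the corresponding terms for $T'$.

\subsection{Construction of $\pi$}

Fix one quantum cluster algebra, say with principal coefficients. Let $\mathcal K\subset\mathcal F$
be the skew field generated by $q^{1/2}$ and the variables common to the seeds $T$ and $T'$. Then
$X_\tau$ normalizes $\mathcal K$, the sum $\sum_{k\in\mathbb Z}\mathcal KX_\tau^k$ is direct, and
$X_{\tau'}\in\mathcal KX_\tau^{-1}$. Comparing the two expansions of $X_\gamma$, we get for each $k$
$$\sum_{\deg_\tau W(P)=k}W(P)=\sum_{\deg_{\tau'}W(P')=-k}W(P').$$
Let $k\ge0$. The exchange relation expands each $W(P)$ on the left into a sum of $2^k$ elements of
the $\mathbb Z$-basis $\{q^{i/2}(X^{T'})^a\}$ of $\mathcal T^{T'}$. Each $W(P')$ is one such element.
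So the matchings $P'$ on the right can be divided into blocks of size $2^k$, one for each $P$ on the
left, with sum $W(P)$. For $k<0$, exchange $T$ and $T'$. This gives $\pi$ satisfying (1), and
satisfying (2) for the chosen algebra.

\subsection{Independence of coefficients and quantization}

In any $\mathcal A_q$ put $z=q^{\delta/2}$ and $Y_\sigma=X^{b_\sigma}$. By \eqref{compat}, these
elements generate a quantum torus with defining relations
$Y_\sigma Y_\rho=z^{2b_{\sigma\rho}}Y_\rho Y_\sigma$. Its skew field of fractions $\mathcal Y$
depends only on $B^T$. The corresponding elements for $T'$ are given by the quantum form of
\eqref{yhat}, see \cite[(5.26)]{Tr}:
$$Y'_{\tau'}=Y_\tau^{-1},\qquad
Y'_\sigma=Y_\sigma\prod_{i=1}^{b^+_{\sigma\tau}}(1+z^{1-2i}Y_\tau)
\prod_{i=1}^{b^-_{\sigma\tau}}(1+z^{1-2i}Y_\tau^{-1})^{-1}.$$
Lemma \ref{shift} gives $\theta_\sigma(N)=z^{-\deg_\sigma N}Y_\sigma N$. So by \eqref{twist},
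$W(P)=E(P)W(P_-)$, where $E(P)$ is a word in $z^{\pm1}$ and the $Y_\sigma$ that depends only on
$T,\gamma,P$. Hence
$$W(P)X_\gamma^{-1}=E(P)\big(\textstyle\sum_QE(Q)\big)^{-1}$$
is an element of $\mathcal Y$ that does not depend on $\mathcal A_q$. The same is true of
$W(P')X_\gamma^{-1}$. Thus (2) holds for every $\mathcal A_q$ once it holds for one.

In the same way, over any semifield, Corollary \ref{comm} gives
$x^T(P)/x_\gamma=\hat y(P)/\sum_Q\hat y(Q)$, where $\hat y(P)=\prod_{j\in J(P)}\hat y_{\tau_j}$. By
\eqref{yhat}, equation (3) divided by $x_\gamma$ is then an identity between subtraction-free
rational functions of the $\hat y_\sigma$. By (2) at $q^{1/2}=1$, it holds in an algebra where the
$\hat y_\sigma$ are algebraically independent. Hence it always holds. \qed

\section{Remarks on related work}\label{related}

In \cite{H}, the bijection $\pi$ is constructed by hand from the local forms of the snake graph, and
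the expansion formulas are derived from it. The formulas were extended to orbifolds in \cite{H1,H2}
and expressed in terms of string modules in \cite{XY,Yu}. In our proof a flip is examined only in
Proposition \ref{flip}, where neither $\gamma$ nor a snake graph appears. Our $\pi$ has the
properties stated in \cite[Theorems 4.6 and 5.1(2)]{H}. It is obtained by counting, and we do not
claim that it coincides with the particular bijection constructed there.

Parts (2) and (3) of Lemma \ref{linear} are, up to signs, the Ptolemy and triangle relations of
\cite{BR}. The elements $H_\pm$ are the noncommutative angles of that paper, and the products $W(P)$
are the terms of its noncommutative Laurent expansion. The realization of these relations by
isotropic vectors comes from the symplectic $\Lambda$-lengths of \cite{AGRW}, and the form
$\langle\,,\rangle$ over a ring with anti-involution is studied in \cite{ABRRW}.

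In \cite[Section 7]{BHR}, a quantum expansion is derived from the Laurent phenomenon for the
noncommutative surface algebra, through a homomorphism onto a quantum cluster algebra. The only
coefficients in the defining relations of that algebra are the boundary segments. Here no such
algebra or homomorphism has to be constructed. Arbitrary frozen rows and arbitrary $\Lambda$ are
absorbed along a tree in Lemma \ref{exists}, and bar-invariance supplies the powers of $q$.

The interpretation of $\hat y$-variables as cross-ratios is classical \cite{FG}. Rescaling lambda
lengths to produce coefficients is an idea of \cite{FT}, and bar-invariance is used to determine
powers of $q$ in \cite{Tr}. A different approach to these quantum cluster algebras, through skein
algebras, is developed in \cite{Mu,IKY}; we do not use it.

\end{document}
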